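# Scattering for the inhomogeneous $\chi^{(2)}$ Schrödinger system from one monotone functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinh and Esfahani proved non-radial scattering below the ground state for a quadratic Schrödinger system with coefficient $|x|^{-\alpha}$ in dimensions 3, 4 and 5. We give a short proof of their theorem in its full range. One explicit bounded Morawetz functional is monotone along the flow. This places the potential $|x|^{-\alpha}(u,v)$ in a scale-critical space-time Lebesgue space, and scattering follows from one ordinary Strichartz estimate. No scattering criterion, small-data theory or concentration-compactness is needed. The proof also gives a global Strichartz bound that is polynomial in the inverse distance to the threshold.

## 1. Introduction

### The theorem

Let $d\in\{3,4,5\}$, $\kappa>0$, $\gamma\in\mathbb R$, and assume
$$
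\alpha>0,\qquad s:=\tfrac d2-2+\alpha\in(0,1).
$$
This is exactly the range of the scattering theorem in [DE]. The further condition $\alpha<\min\{2,d/2\}$ stated there follows from $s<1$ and $d\ge3$. For $U=(u,v):\mathbb R\times\mathbb R^d\to\mathbb C^2$, consider
$$
i\partial_tU+\mathcal LU+F(U)=0,\qquad
\mathcal LU=\big(\tfrac12\Delta u,\ \tfrac\kappa2\Delta v-\gamma v\big),\qquad
F(U)=|x|^{-\alpha}\big(\bar uv,\ \tfrac12u^2\big).\tag{1}
$$
Write $S(t)=e^{it\mathcal L}$ and
$$
M=\|u\|_2^2+2\|v\|_2^2,\qquad K=\|\nabla u\|_2^2+\kappa\|\nabla v\|_2^2,\qquad P=\operatorname{Re}\int|x|^{-\alpha}u^2\bar v\,dx,
$$
$$
E_0=\tfrac12K-P,\qquad E=E_0+\gamma\|v\|_2^2,\qquad \mathbb H=E+\tfrac12\max\{-\gamma,0\}M,\qquad \sigma=\tfrac{1-s}{s}.
$$
Let $C_{\rm GN}$ be the best constant in the inequality
$$
P\le C_{\rm GN}K^{1+s/2}M^{(1-s)/2}\quad\text{on }H^1.\tag{2}
$$
A *ground state* is a nonzero $Q=(\varphi,\psi)\in H^1$ that gives equality in (2) and solves
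$$
\tfrac12\Delta\varphi-\varphi+|x|^{-\alpha}\bar\varphi\psi=0,\qquad
\tfrac\kappa2\Delta\psi-2\psi+\tfrac12|x|^{-\alpha}\varphi^2=0.\tag{3}
$$
Ground states exist [DE], but the proof below uses only their definition.

**Theorem 1** (Dinh–Esfahani). *Let $Q$ be a ground state and let $U_0\in H^1$ satisfy*
$$
\mathbb H(U_0)M(U_0)^\sigma<E_0(Q)M(Q)^\sigma,\qquad K(U_0)M(U_0)^\sigma<K(Q)M(Q)^\sigma.\tag{4}
$$
*Then the solution of (1) with $U(0)=U_0$ is global and scatters: there are $U_\pm\in H^1$ such that*
$$
\lim_{t\to\pm\infty}\|U(t)-S(t)U_\pm\|_{H^1}=0.
$$

The paper [DE] also contains separate blow-up results, which we do not discuss.

### Previous proofs

For the scalar inhomogeneous NLS, non-radial scattering below the ground state was first proved by concentration-compactness [MMZ, CFGM]. Murphy [M] gave a simpler proof by adapting the method of Dodson and Murphy [DM], which rests on Tao's scattering criterion [T]. Campos and Cardoso [CC] extended it to a wider range of parameters. The proof in [DE] follows this method and is, to my knowledge, the simplest proof of Theorem 1 so far. Among recent related works, [CG] treats global existence and blow-up for more general inhomogeneous systems, and [IN] treats $\alpha=0$, $d=5$ by concentration-compactness.

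In [M, CC, DE], a virial identity truncated at radius $R$ bounds a space-time integral over $[0,T]$ by $R+TR^{-\alpha}$. This shows that the local mass tends to zero along a sequence of times. To pass from there to scattering, [DE] uses:

- small-data scattering theory at regularity $\dot H^s$;
- Strichartz estimates for five exponent pairs, including inhomogeneous estimates for pairs that are not $L^2$-admissible, together with four nonlinear estimates;
- a scattering criterion, proved by splitting Duhamel's formula into the distant and the recent past.

### What is new

We remove the error term $TR^{-\alpha}$, and with it the need for all three items. They are replaced by Hölder's inequality, one product estimate and one non-endpoint admissible pair.

The proof has a single auxiliary exponent. Fix
$$
0<\varepsilon<\min\{\alpha,\,s,\,1-s\},
$$
so that $\varepsilon<\frac12$, and set
$$
q=\frac4{2-\varepsilon},\qquad r=\frac{2d}{d-2+\varepsilon},\qquad p=\frac2\varepsilon,\qquad \ell=\frac d{2-\varepsilon},\qquad 2^*=\frac{2d}{d-2}.
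$$
Constants, including those implicit in $\lesssim$, depend only on $d,\alpha,\kappa,\varepsilon$. We measure size relative to the threshold by
$$
\Theta(U)=(2+s)\,C_{\rm GN}\,K(U)^{s/2}M(U)^{(1-s)/2}.
$$
We deduce Theorem 1 from the following statement, whose bounds appear to be new.

**Theorem 2.** *There is a constant $C_0$ with the following property. Let $\delta>0$, and let $U$ be a global solution of (1) with $\|U(t)\|_{H^1}\le B$ and $\Theta(U(t))\le1-\delta$ for all $t$. Put*
$$
R=1+(C_0B/\delta)^{1/\varepsilon},\qquad w(x)=(1+|x|/R)^{-(1+\varepsilon)/2}.
$$
*Then $U$ scatters in $H^1$ in both time directions, and*
$$
\int_{\mathbb R}K(wU(t))\,dt\lesssim B^2R/\delta,\tag{5}
$$
$$
\|U\|_{L^q(\mathbb R;W^{1,r})}^q\lesssim B^q\big(1+B^pR/\delta\big).\tag{6}
$$

**Borrowed ideas.** Kowalczyk, Martel and Muñoz [KMM] use a virial multiplier with derivative $w^2$ and absorb the nonlinear error into $\|\partial_x(wu)\|_2^2$, for small perturbations of one-dimensional solitons. Morawetz weights whose second derivative decays like $|x|^{-1-\varepsilon}$ are classical in local smoothing; see [TVZ] for a defocusing application. Applying the sharp inequality (2) to a localized solution comes from [DM]. The pair $(q,r)$ and the use of Hardy's inequality on a product appear in [DE], following [Cam]. The final step, from a global space-time bound to scattering, is the usual one in defocusing problems.

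The new point is that the absorption works for large focusing solutions, all the way up to the sharp threshold. This rests on Lemma 6.

Besides calculus and the Hölder and Sobolev inequalities, the only result we quote is the standard Strichartz estimate.

## 2. Preliminaries

The exponents satisfy $q>2$, $2<r<2^*$, and
$$
\frac2q+\frac dr=\frac d2,\qquad \frac1{q'}=\frac1p+\frac1q,\qquad \frac1{r'}=\frac1\ell+\frac1r.\tag{7}
$$

**Strichartz estimate** [Caz, Theorem 2.3.3]. Let $I$ be an interval, let $t_0\in I$, and let
$$
V(t)=S(t-t_0)V_0+i\int_{t_0}^tS(t-\tau)G(\tau)\,d\tau
$$
with $V_0\in L^2$ and $G\in L^{q'}(I;L^{r'})$. Then $V\in C(I;L^2)$ and, uniformly in $I$,
$$
\|V\|_{L^\infty(I;L^2)}+\|V\|_{L^q(I;L^r)}\lesssim\|V_0\|_2+\|G\|_{L^{q'}(I;L^{r'})}.\tag{8}
$$
The parameters $\kappa$ and $\gamma$ only rescale time and add a phase. Since $\nabla$ commutes with $S(t)$, the same holds with $H^1,W^{1,r},W^{1,r'}$ in place of $L^2,L^r,L^{r'}$.

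**Lemma 3.** *Let $b>0$ and $k\ge1$. If the index $\frac d2+b-\frac dk$ lies in $(0,1)$, then $\||x|^{-b}f\|_k\le C_{b,k}\|f\|_{H^1}$.*

*Proof.* Define $n$ by $\frac dn=\frac dk-b$. The hypothesis says that $2<n<2^*$. On $\{|x|<1\}$, the function $|x|^{-b}$ lies in $L^j$ for $j<d/b$. On $\{|x|>1\}$, it lies in $L^j$ for $j>d/b$. On each region apply Hölder's inequality with $j$ close to $d/b$. The resulting exponent for $f$ is close to $n$, so the Sobolev embedding applies. ∎

Define the size of the potential by
$$
N(f)=\||x|^{-\alpha}f\|_\ell .
$$
Lemma 3, with index $s+\varepsilon$, gives $N(f)\lesssim\|f\|_{H^1}$.

**Lemma 4.** *We have $\||x|^{-\alpha}fg\|_{r'}\le N(f)\|g\|_r$. For $f,g\in H^1\cap W^{1,r}$,*
$$
\||x|^{-\alpha}fg\|_{W^{1,r'}}\lesssim N(f)\|g\|_{W^{1,r}}+N(g)\|f\|_{W^{1,r}}.
$$

*Proof.* The first bound is Hölder's inequality. For the second, by density we may take $f,g\in C_c^\infty$. Put $\phi=fg$. Then $|\phi(x)|\le|x|\int_1^\infty|(\nabla\phi)(\lambda x)|\,d\lambda$, so Minkowski's inequality gives the Hardy inequality
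$$
\||x|^{-\alpha-1}\phi\|_{r'}\le\Big(\int_1^\infty\lambda^{\alpha-d/r'}d\lambda\Big)\,\||x|^{-\alpha}\nabla\phi\|_{r'}.
$$
The integral converges because $\frac d{r'}-\alpha-1=d-2-s-\frac\varepsilon2>0$. Hence
$$
\|\nabla(|x|^{-\alpha}fg)\|_{r'}\lesssim\||x|^{-\alpha}(f\nabla g+g\nabla f)\|_{r'},
$$
and the first bound finishes the proof. ∎

In particular, $P$ comes from a bounded real-trilinear form on $H^1$, and scaling then shows that $C_{\rm GN}<\infty$. Lemma 4 and (7) also give
$$
\|F(U)\|_{L^{q'}(I;W^{1,r'})}\lesssim\|N(U)\|_{L^p(I)}\|U\|_{L^q(I;W^{1,r})}.\tag{9}
$$

The following local theory is routine. We prove it in the appendix for completeness.

**Lemma 5.** *For $U_0\in H^1$, equation (1) has a unique maximal solution that is continuous in $H^1$. It belongs to $L^q_tW^{1,r}_x$ on compact time intervals, conserves $M$ and $E$, and is global if it stays bounded in $H^1$.*

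## 3. Theorem 2 implies Theorem 1

This is the usual energy trapping argument, as in [HR].

First we check that $\Theta(Q)=1$. Equality in (2) gives $\Theta(Q)=(2+s)P(Q)/K(Q)$. At $Q$, equation (3) and optimality in (2) say, respectively, that
$$
P'=\tfrac12K'+M',\qquad P'=\tfrac12\Theta(Q)K'+\frac{(1-s)P}{2M}M'.
$$
If $\Theta(Q)\ne1$, subtracting these shows that a nonzero component of $Q$ is an $L^2$ eigenfunction of $\Delta$. There is no such function.

Next, $KM^\sigma=c\,\Theta^{2/s}$ for a constant $c>0$. So (2) gives
$$
E_0M^\sigma\ge c\,g(\Theta),\qquad g(y)=y^{2/s}\Big(\frac12-\frac y{2+s}\Big),
$$
with equality at $Q$. Since $\mathbb H\ge E_0$, and $\mathbb H$ and $M$ are conserved, (4) yields
$$
g(\Theta(U(t)))\le c^{-1}\mathbb H(U_0)M(U_0)^\sigma<g(1),\qquad \Theta(U_0)<1.
$$
Thus the continuous function $\Theta(U(t))$ starts below $1$ and avoids a fixed neighbourhood of $1$. Hence $\Theta(U(t))\le1-\delta$ for some $\delta>0$.

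We may assume $U_0\ne0$. The mass is then a positive constant, so $K(U(t))$ is bounded. By Lemma 5 the solution is global, and Theorem 2 applies. ∎

## 4. The functional

Let $R\ge1$ and $\rho=|x|$. Define
$$
h=w^2=(1+\rho/R)^{-1-\varepsilon},\qquad m(\rho)=\int_0^1h(\lambda\rho)\,d\lambda,\qquad X(x)=m(\rho)\,x.
$$
The functions $h$ and $m$ are positive, decreasing and smooth on $[0,\infty)$, with bounded derivatives. They satisfy
$$
h\le m,\qquad(\rho m)'=h,\qquad|X|\le R/\varepsilon,\qquad\operatorname{div}X=h+(d-1)m.\tag{10}
$$
The symmetric matrix $(\partial_jX_k)$ has eigenvalue $h$ in the radial direction and $m$ in the tangential directions. It is therefore at least $h$ times the identity.

Set
$$
Z=\operatorname{Im}\int X\cdot(\bar u\nabla u+\bar v\nabla v)\,dx.
$$
The Morawetz identity, derived in the appendix, states that
$$
\frac{dZ}{dt}=D(u)+\kappa D(v)-\int\big(\tfrac12\operatorname{div}X+\alpha m\big)|x|^{-\alpha}\operatorname{Re}(u^2\bar v)\,dx,\tag{11}
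$$
where
$$
D(f)=\int\Big(\sum_{j,k}\partial_jX_k\operatorname{Re}(\partial_jf\,\partial_k\bar f)+\tfrac14\nabla\operatorname{div}X\cdot\nabla|f|^2\Big)dx.
$$

**Lemma 6.**

(a) *$D(f)\ge\|\nabla(wf)\|_2^2$ for all $f\in H^1$.*

(b) *$m\le w^3+\frac2\varepsilon(\rho/R)^\varepsilon w^2$.*

*Proof.* (a) By density, take $f\in C_c^\infty$. We have
$$
|\nabla(wf)|^2=h|\nabla f|^2+\tfrac12\nabla h\cdot\nabla|f|^2+\frac{(h')^2}{4h}|f|^2.
$$
Use the lower bound on $(\partial_jX_k)$ and integrate by parts. There is no contribution from the origin, since $h'$ and $m'$ are bounded. This gives
$$
D(f)-\|\nabla(wf)\|_2^2\ge\frac14\int\Big(\Delta h-(d-1)\Delta m-\frac{(h')^2}h\Big)|f|^2dx.
$$
From $(\rho m)''=h'$, $m'\le0$ and $d\ge3$, we get
$$
\Delta m=\frac{h'+(d-3)m'}\rho\le\frac{h'}\rho.
$$
Since $\Delta h=h''+(d-1)h'/\rho$, the coefficient of $|f|^2$ in the integral is at least
$$
h''-\frac{(h')^2}h=h\,(\log h)''=\frac{(1+\varepsilon)h}{(R+\rho)^2}>0.
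$$

(b) Put $z=\rho/R$. Then $m=\frac{1-(1+z)^{-\varepsilon}}{\varepsilon z}$. Since $(1+z)^\varepsilon-1\le\min\{\varepsilon z,z^\varepsilon\}$,
$$
\frac m{w^2}=\frac{(1+z)^\varepsilon-1}{\varepsilon z}+\frac{(1+z)^\varepsilon-1}\varepsilon\le1+\frac{z^\varepsilon}\varepsilon.
$$
Also $1-w\le\frac z{1+z}\le z^\varepsilon$. Therefore $m/w^2\le w+\frac2\varepsilon z^\varepsilon$. ∎

## 5. Proof of Theorem 2

### Step 1. The functional is monotone

By (10),
$$
0\le\tfrac12\operatorname{div}X+\alpha m\le\big(\tfrac d2+\alpha\big)m=(2+s)m.
$$
So (11) and Lemma 6 give
$$
\frac{dZ}{dt}\ge K(wU)-(2+s)\int|x|^{-\alpha}|wu|^2|wv|\,dx-CR^{-\varepsilon}\int|x|^{\varepsilon-\alpha}|v|\,|wu|^2dx.\tag{12}
$$

For the first integral, apply (2) to the pair $(|wu|,|wv|)$. Since $|\nabla|f||\le|\nabla f|$,
$$
(2+s)\int|x|^{-\alpha}|wu|^2|wv|\,dx\le\Theta(wU)\,K(wU).
$$
Because $w\le1$ and $|\nabla w|\le1/R$, we have $M(wU)\le M(U)$ and $K(wU)^{1/2}\le K(U)^{1/2}+CB/R$. Subadditivity of $y\mapsto y^s$ then gives
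$$
\Theta(wU)\le\Theta(U)+CBR^{-s}\le1-\delta+CBR^{-\varepsilon}.
$$

For the second integral, use Hölder, Sobolev, and Lemma 3 with index $s-\varepsilon$:
$$
\int|x|^{\varepsilon-\alpha}|v|\,|wu|^2dx\le\||x|^{-(\alpha-\varepsilon)}v\|_{d/2}\,\|wu\|_{2^*}^2\lesssim B\,K(wU).
$$

Thus there is a constant $C_0$ such that, for every $R\ge1$,
$$
\frac{dZ}{dt}\ge\big(\delta-\tfrac12C_0BR^{-\varepsilon}\big)K(wU).
$$
With $R$ as in Theorem 2, we obtain
$$
\frac{dZ}{dt}\ge\frac\delta2K(wU).
$$
Since $|Z|\lesssim RB^2$ by (10), integrating over $\mathbb R$ proves (5).

### Step 2. The potential lies in $L^p_tL^\ell_x$

Since $w^{-\varepsilon}\le(1+|x|)^\varepsilon\le1+|x|^\varepsilon$, we have pointwise
$$
|x|^{-\alpha}|U|\le\sum_{a\in\{\alpha,\,\alpha-\varepsilon\}}|wU|^\varepsilon\,\big(|x|^{-a/(1-\varepsilon)}|U|\big)^{1-\varepsilon}.
$$
Apply Hölder's inequality with
$$
\frac1\ell=\frac\varepsilon{2^*}+\frac{1-\varepsilon}k,\qquad k=\frac{2d(1-\varepsilon)}{4-\varepsilon d}>1.
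$$
For this $k$ and $b=a/(1-\varepsilon)$, the index in Lemma 3 is $\frac s{1-\varepsilon}$ or $\frac{s-\varepsilon}{1-\varepsilon}$. Both lie in $(0,1)$. Therefore
$$
N(U)\lesssim B^{1-\varepsilon}\|wU\|_{2^*}^\varepsilon\lesssim B^{1-\varepsilon}K(wU)^{\varepsilon/2}.
$$
Raising this to the power $p=2/\varepsilon$ and using (5) gives
$$
\int_{\mathbb R}N(U(t))^p\,dt\lesssim B^pR/\delta.\tag{13}
$$

### Step 3. Scattering

By (8) and (9), on every compact interval $I$,
$$
\|U\|_{L^q(I;W^{1,r})}\le C_1B+C_1\|N(U)\|_{L^p(I)}\|U\|_{L^q(I;W^{1,r})}.
$$
The left side is finite by Lemma 5.

By (13), we can split $\mathbb R$ into $O(1+B^pR/\delta)$ intervals $I_j$ with $\|N(U)\|_{L^p(I_j)}\le1/(2C_1)$. Exhausting each $I_j$ by compact intervals gives $\|U\|_{L^q(I_j;W^{1,r})}\le2C_1B$. Summing the $q$-th powers proves (6).

Now (6), (9) and (13) show that $F(U)\in L^{q'}(\mathbb R;W^{1,r'})$. By Duhamel's formula and (8),
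$$
\|S(-t)U(t)-S(-t')U(t')\|_{H^1}\lesssim\|F(U)\|_{L^{q'}([t',t];W^{1,r'})}.
$$
The right side tends to $0$ as $t,t'\to+\infty$, and as $t,t'\to-\infty$. Hence $U_\pm=\lim_{t\to\pm\infty}S(-t)U(t)$ exist in $H^1$. Since $S(t)$ is unitary on $H^1$, the solution scatters. This proves Theorem 2, and so Theorem 1. ∎

## Appendix. Proofs of Lemma 5 and identity (11)

These arguments are standard. We use Kato's contraction method (see [Caz, Chapter 4]) and justify the identities from Strichartz bounds, in the spirit of [O].

**Existence and uniqueness.** Let $I$ be compact and put $Y=C(I;H^1)\cap L^q(I;W^{1,r})$. Since $F$ is quadratic, Lemma 4 gives
$$
\|F(U)-F(V)\|_{L^{q'}(I;W^{1,r'})}\lesssim|I|^{1/p}\big(\|U\|_Y+\|V\|_Y\big)\|U-V\|_Y.
$$
By (8), the Duhamel map is a contraction on a ball of $Y$ when $|I|$ is small in terms of $\|U_0\|_{H^1}$. This gives existence, the $L^qW^{1,r}$ regularity and the continuation criterion.

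Let $U,V\in C(I;H^1)\subset L^q(I;L^r)$ be solutions that agree at one time. By (8) and the first bound of Lemma 4,
$$
\|U-V\|_{L^q(I;L^r)}\lesssim|I|^{1/p}\sup_I\big(\|U\|_{H^1}+\|V\|_{H^1}\big)\,\|U-V\|_{L^q(I;L^r)}.
$$
This gives uniqueness on short intervals, and hence on all intervals.

**The computations.** Write $\langle f,g\rangle=\operatorname{Re}\int f\cdot\bar g\,dx$. The operator $A=X\cdot\nabla+\frac12\operatorname{div}X$ is skew-symmetric, has bounded Lipschitz coefficients, and satisfies $Z=\langle AU,iU\rangle$.

Let $U$ be smooth with all derivatives in $L^2$, and put $W=\mathcal LU+F(U)$. Equation (1) reads $\partial_tU=iW$. The gradients of the three functionals are
$$
M'(U)=(2u,4v),\qquad E'(U)=-2W,\qquad Z'(U)=-2iAU.
$$
Clearly $\langle E',iW\rangle=0$. Also
$$
\langle M',iW\rangle=2\operatorname{Re}\int i|x|^{-\alpha}(\bar u^2v+u^2\bar v)\,dx=0.
$$
Since $\langle Av,v\rangle=0$, the term containing $\gamma$ drops out of $\langle Z',iW\rangle$, leaving
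$$
\langle Z',iW\rangle=-\langle Au,\Delta u\rangle-\kappa\langle Av,\Delta v\rangle-2\langle AU,F(U)\rangle.
$$
Integration by parts gives $-\langle Af,\Delta f\rangle=\langle\nabla Af,\nabla f\rangle=D(f)$. Using $X\cdot\nabla|x|^{-\alpha}=-\alpha m|x|^{-\alpha}$, it also gives
$$
\begin{aligned}
-2\langle AU,F(U)\rangle&=-\int|x|^{-\alpha}\big(X\cdot\nabla+\tfrac32\operatorname{div}X\big)\operatorname{Re}(u^2\bar v)\,dx\\
&=-\int\big(\tfrac12\operatorname{div}X+\alpha m\big)|x|^{-\alpha}\operatorname{Re}(u^2\bar v)\,dx.
\end{aligned}
$$
So $\langle Z',iW\rangle$ equals the right side of (11), which is continuous on $H^1$.

**Passage to $H^1$ solutions.** Let $U\in Y$ be a solution, and let $U_n=J_nU$, where $J_n$ is a standard spatial mollifier. Then $U_n\in C^1(I;H^j)$ for every $j$, $U_n\to U$ in $Y$, and
$$
\partial_tU_n=i\big(\mathcal LU_n+F(U_n)\big)+ie_n,\qquad e_n=J_nF(U)-F(U_n).
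$$
By Lemma 4 and $q>2$, both $J_nF(U)$ and $F(U_n)$ converge to $F(U)$ in $L^2(I;W^{1,r'})$. Hence $e_n\to0$ in that space.

For $\Phi\in\{M,E,Z\}$, the gradient $\Phi'(U_n)$ is bounded in the dual space $L^2(I;W^{-1,r})$. For the linear terms this follows from the bound on $U_n$ in $L^2(I;W^{1,r})$. For $F(U_n)$ it follows from the embeddings $W^{1,r'}\subset L^2\subset W^{-1,r}$. Therefore
$$
\int_I|\langle\Phi'(U_n),ie_n\rangle|\,dt\to0.
$$
Integrate $\frac d{dt}\Phi(U_n)$ in time, use the computations above, and let $n\to\infty$. This proves conservation of $M$ and $E$, and identity (11). ∎
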